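\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{mathrsfs,amsmath,amssymb,amsthm}
\usepackage[hmargin=3cm,vmargin=3.5cm]{geometry}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Exe}[Def]{Example}
\newtheorem{Obs}[Def]{Remark}
\theoremstyle{plain}
\newtheorem{Pro}[Def]{Proposition}
\newtheorem{Teo}[Def]{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\Cinf}{\mathcal{C}^{\infty}}
\newcommand{\hypo}{\mathfrak{h}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Char}{\operatorname{Char}}
\newcommand{\dd}{\mathrm{d}}

\title{Extending Gevrey hypoellipticity: An approach by uniform boundedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
De Lessa Victor and Ragognette showed that, for operators of tube type and for operators with constant coefficients, $G^s$-hypoellipticity on ultradistributions can be tested on Gevrey functions of any one order $r>s$. We derive both of their theorems from a single short argument, which uses the Banach--Steinhaus theorem on $\ell^1$ and no operators of infinite order. It also gives one more equivalent condition for operators of tube type.
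\end{abstract}

\maketitle
\pagestyle{plain}

\section{Introduction}

An operator $P$ is Gevrey-hypoelliptic of order $s>1$ if $u$ is of class $G^s$ wherever $Pu$ is. This definition depends on the space in which $u$ is assumed to lie, and so two questions arise:
\begin{itemize}
\item If the property fails, how regular can a counterexample be?
\item How singular can it be?
\end{itemize}

Hypoellipticity in spaces of ultradistributions was studied by Bj\"orck \cite{bj} for constant coefficients, and by Bonet, Fern\'andez and Meise \cite{bfm}, among others, for convolution operators. Cordaro and Hanges compared distribution solutions with hyperfunction solutions in \cite{ch1}, and with ultradistribution solutions in \cite{ch2}. The work closest to this note is that of de Lessa Victor and Ragognette \cite{vr}, who established the following for $1<s<r$:
\begin{itemize}
\item if an operator of tube type is $G^s$-hypoelliptic on functions of class $G^r$, then it is $G^s$-hypoelliptic on ultradistributions of order $s$ \cite[Theorem 5.1]{vr};
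\item for constant coefficients, these two properties and four others are all equivalent \cite[Theorem 3.3]{vr}.
\end{itemize}

Their proofs write an ultradistribution as $u=Qv$, where $v\in G^r$ and $Q$ is an operator of infinite order commuting with $P$. This requires a weight adapted to $u$, upper and lower bounds for an infinite product, and a regularity theorem for the kernel of $Q$, proved by deformation of contours. The constant coefficient theorem also needs a second operator of infinite order, built in a different way. See \cite[Lemma A.4 and Theorems A.6, A.8, A.16]{vr}.

Our purpose is to prove both theorems without these constructions. The point is that \emph{one never has to recover $u$ from $v$}: it is enough that $v$ stay singular along one sequence of frequencies. We take $v=u*k$, where $k$ is a series of modulations of a fixed bump function. Each term preserves one frequency of the sequence exactly, and the Banach--Steinhaus theorem supplies coefficients for which the terms do not cancel. Small weights in the series answer the first question above, and large weights answer the second.

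From \cite{vr} we retain the idea of changing the regularity of $u$ by an operator that commutes with $P$, as well as the uses made there of microlocal elliptic regularity and of fundamental solutions. Convolution with a modulated bump function is the short-time Fourier transform, up to a phase \cite{gr}. Combining a Baire-type theorem with oscillating test functions is a classical device in hypoellipticity; see for instance \cite{hor55}.

The note is organized as follows. Section~\ref{setup} contains the definitions and the classical results we rely on. Operators of tube type are treated in Section~\ref{tube}, and the constant coefficient theorem is deduced in Section~\ref{constant}. We assume $s>1$ throughout, as the two theorems do. The real-analytic variant indicated in \cite[Remark 5.2]{vr} and the other results of that paper are not considered here.

\section{Hypoellipticity in the Gevrey setup}\label{setup}

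\subsection{Pairs and triples}

We write $G^s$ for the sheaf of Gevrey functions of Roumieu type and order $s$, and $\D'_s$ for the corresponding sheaf of ultradistributions. Their compactly supported sections are denoted by $G^s_c$ and $\E'_s$. For $1<s<r$ one has
\[
G^s\subset G^r\subset\Cinf\subset\D'\subset\D'_s.
\]
The following notation comes from \cite{vr}.

\begin{Def}
Let $\mathcal H\subset\mathcal G\subset\mathcal F$ be sheaves from this list. An operator $P$ on an open set $\Omega$ is $\hypo(\mathcal F,\mathcal G,\mathcal H)$ if, for every open $W\subset\Omega$,
\[
u\in\mathcal F(W),\quad Pu\in\mathcal H(W)\quad\Longrightarrow\quad u\in\mathcal G(W).
\]
We abbreviate $\hypo(\mathcal F,\mathcal G,\mathcal G)$ to $\hypo(\mathcal F,\mathcal G)$.
\end{Def}

\subsection{Classical facts on ultradistributions}

Let $N=n+m$, with $n\geq0$ and $m\geq1$. Points of $\R^N=\R^n\times\R^m$ are written $z=(t,x)$, the dual variables are $\zeta=(\tau,\xi)$, and $\widehat v(\zeta)=\langle v,e^{-iz\cdot\zeta}\rangle$. We use the basic theory of \cite{kom} and \cite[Chapter 1]{rod}. In particular, cutoff functions exist in $G^s_c$, a weak limit of a sequence in $\D'_s$ belongs to $\D'_s$, and the following statements hold for $v\in\E'_s(\R^N)$.

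\begin{itemize}
\item[(F1)] \emph{Paley--Wiener estimates.} For every $\epsilon>0$ one has $|\widehat v(\zeta)|\leq C_\epsilon e^{\epsilon|\zeta|^{1/s}}$ on $\R^N$. For $\rho\geq s$, one has $v\in G^\rho$ if and only if $|\widehat v(\zeta)|\leq Ce^{-c|\zeta|^{1/\rho}}$ for some $C,c>0$. If $v$ is a distribution, $\widehat v$ has at most polynomial growth.

\item[(F2)] \emph{Convolution in $x$.} For $k\in\E'_s(\R^m)$, the formula
\[
\langle v*k,g\rangle=\big\langle k_y,\langle v_{t,x},g(t,x+y)\rangle\big\rangle,\qquad g\in G^s(\R^N),
\]
in which the inner bracket is a $G^s$ function of $y$, defines $v*k\in\E'_s(\R^N)$. Its Fourier transform is $\widehat v(\zeta)\widehat k(\xi)$. The map $v\mapsto v*k$ commutes with derivatives and with multiplication by $G^s$ functions of $t$. If $\supp k\subset\{|x|\leq R\}$ and $v$ is $G^s$ on an open ball of radius $R'+R$, then $v*k$ is $G^s$ on the concentric open ball of radius $R'$.

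\item[(F3)] \emph{Wave-front sets.} Multiplication by a $G^s$ function does not enlarge the Gevrey wave-front set $WF_s$. If $\Gamma$ is a closed cone in $\R^N\setminus\{0\}$ and $WF_s(v)\cap(\R^N\times\Gamma)=\emptyset$, then $|\widehat v(\zeta)|\leq Ce^{-c|\zeta|^{1/s}}$ on a conic neighborhood of $\Gamma$, for some $C,c>0$.
\end{itemize}

When $n>0$ we also use, as \cite{vr} does, the microlocal elliptic regularity theorem \cite{ajo}: if $P$ has real-analytic coefficients on an open set $W$, then
\begin{equation}\label{elliptic}
WF_s(w)\subset WF_s(Pw)\cup\Char P,\qquad\forall w\in\D'_s(W).
\end{equation}

\section{Extending hypoellipticity for operators of tube type}\label{tube}

Let $V\subset\R^n$ and $U\subset\R^m$ be open. An operator on $V\times U$ is said to be \emph{of tube type} if it has the form
\[
P=\sum_{|\alpha|+|\beta|\leq d}a_{\alpha\beta}(t)\,\partial_t^\alpha\partial_x^\beta,
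\]
where the coefficients are real-analytic on $V$ and
\begin{equation}\label{nonchar}
\sum_{|\alpha|=d}a_{\alpha0}(t)\tau^\alpha\neq0,\qquad\forall t\in V,\ \forall\tau\in\R^n\setminus\{0\}.
\end{equation}
Condition \eqref{nonchar} says that $P_0=\sum_\alpha a_{\alpha0}(t)\partial_t^\alpha$ is elliptic and of the same order as $P$, which is the hypothesis of \cite[Theorem 5.1]{vr}. For $n=0$ the condition is void, and $P$ is an arbitrary operator with constant coefficients.

\begin{Teo}\label{main}
Let $P$ be of tube type and let $1<s<r$. The following are equivalent:
\begin{enumerate}
\item $P$ is $\hypo(\D'_s,G^s)$;
\item $P$ is $\hypo(\D',G^s)$;
\item $P$ is $\hypo(\Cinf,G^s)$;
\item $P$ is $\hypo(G^r,G^s)$;
\item $P$ is $\hypo(\D'_s,\D',G^s)$.
\end{enumerate}
\end{Teo}

The implication $(4)\Rightarrow(1)$ is \cite[Theorem 5.1]{vr}, and (5) is the additional condition announced in the abstract. The theorem will follow from a statement in which $P$ does not appear.

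\subsection{Changing the strength of a singularity}

We say that $u\in\E'_s(\R^N)$ is \emph{regular in $t$} if $WF_s(u)$ contains no point with $\xi=0$. In that case (F3) gives, for each $\chi\in G^s(\R^N)$, constants $C,c>0$ such that
\begin{equation}\label{cone}
|\widehat{\chi u}(\zeta)|\leq Ce^{-c|\zeta|^{1/s}}\qquad\text{whenever }|\xi|\leq c|\zeta|.
\end{equation}
If $n=0$, every $u$ is regular in $t$, and \eqref{cone} is trivial with $c=1/2$.

\begin{Pro}\label{key}
Let $1<s<r$ and $R>0$. Suppose that $u\in\E'_s(\R^N)$ is regular in $t$ and is not of class $G^s$ on any neighborhood of $z_0$. Denote by $B_\rho$ the open ball of center $z_0$ and radius $\rho$. Then there exist $k_1,k_2\in\E'_s(\R^m)$, supported in $\{|x|\leq R\}$, such that
\begin{itemize}
\item[(a)] $u*k_1\in G^r(\R^N)$, but $u*k_1$ is not of class $G^s$ on $B_{3R}$;
\item[(b)] $u*k_2$ is not a distribution on $B_{3R}$.
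\end{itemize}
\end{Pro}

\begin{proof}
\emph{Step 1: a sequence of frequencies.} Take $\varphi\in G^s_c(\R^m)$ supported in $\{|x|\leq R\}$ with $\int\varphi=1$, and $\psi\in G^s_c(B_{3R})$ with $\psi=1$ on $B_{2R}$. The function
\[
\chi(t,x)=\int\psi(t,x+y)\varphi(y)\,\dd y
\]
belongs to $G^s_c(\R^N)$ and equals $1$ on $B_R$, so $\chi u\notin G^s$. By (F1), for each integer $j\geq1$ there is $\zeta_j=(\tau_j,\xi_j)$ such that
\begin{equation}\label{bad}
\lambda_j\doteq|\zeta_j|^{1/s}\geq j\qquad\text{and}\qquad|\widehat{\chi u}(\zeta_j)|\geq e^{-\lambda_j/j}.
\end{equation}
Comparing this with \eqref{cone}, we see that
\begin{equation}\label{comparable}
|\xi_j|>c|\zeta_j|\qquad\text{for all large }j.
\end{equation}
Put $\varphi_j(x)=e^{ix\cdot\xi_j}\varphi(x)$ and, for $k\in\E'_s(\R^m)$,
\[
\Lambda_j(k)=\big\langle u*k,\psi e^{-iz\cdot\zeta_j}\big\rangle.
\]
Thus $\Lambda_j(k)$ is the Fourier transform of $\psi\,(u*k)$ at $\zeta_j$. When $k=\varphi_j$ the oscillations in $y$ cancel:
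\begin{equation}\label{diagonal}
\Lambda_j(\varphi_j)=\Big\langle u,\int\psi(t,x+y)\,e^{-it\cdot\tau_j-i(x+y)\cdot\xi_j}\,e^{iy\cdot\xi_j}\varphi(y)\,\dd y\Big\rangle=\widehat{\chi u}(\zeta_j).
\end{equation}

\emph{Step 2: uniform boundedness.} Let $b_j>0$ be any weights with $\log b_j=o(\lambda_j)$. We claim that there is $a\in\ell^1$ for which the series
\[
k_a=\sum_{l\geq1}a_lb_l\varphi_l
\]
defines an element of $\E'_s(\R^m)$, supported in $\{|x|\leq R\}$, such that
\begin{equation}\label{lower}
|\Lambda_j(k_a)|\geq j^{-1}e^{-\lambda_j/j}\,b_j\qquad\text{for infinitely many }j.
\end{equation}

Indeed, let $g\in G^s(\R^m)$. By (F1) and \eqref{comparable}, we have $\langle\varphi_l,g\rangle=\widehat{\varphi g}(-\xi_l)=O(e^{-c'\lambda_l})$ for some $c'>0$, so the sequence $b_l\langle\varphi_l,g\rangle$ is bounded. Hence the series converges weakly for every $a\in\ell^1$, its sum is supported in $\supp\varphi$, and $a\mapsto\langle k_a,g\rangle$ is a bounded linear functional on $\ell^1$. By (F2), each $\Lambda_j$ is the pairing with such a function $g$. Therefore
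\[
T_j(a)=j\,e^{\lambda_j/j}\,b_j^{-1}\Lambda_j(k_a)
\]
is a bounded linear functional on $\ell^1$. Evaluating it at the $j$-th unit vector and using \eqref{diagonal} and \eqref{bad}, we get $\|T_j\|\geq j$. The Banach--Steinhaus theorem now yields $a\in\ell^1$ with $\sup_j|T_j(a)|=\infty$, and this implies \eqref{lower}.

\smallskip
\emph{Step 3: small weights.} For every $\epsilon>0$ there is $C_\epsilon>0$ such that
\begin{equation}\label{growth}
e^{|\zeta|^{1/r}}|\widehat u(\zeta)|\leq C_\epsilon e^{\epsilon|\xi|^{1/s}},\qquad\forall\zeta\in\R^N.
\end{equation}
To see this, take $c$ from \eqref{cone} with the function $1$ in place of $\chi$, and recall that $r>s$. Where $|\xi|\leq c|\zeta|$, the left-hand side is bounded. Elsewhere $|\zeta|<|\xi|/c$, and \eqref{growth} follows from the first estimate in (F1).

Since $|\xi|^{1/s}\leq\lambda_j+|\xi-\xi_j|^{1/s}$, we deduce from \eqref{growth} that
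\[
M_j\doteq\sup_{\zeta\in\R^N}e^{|\zeta|^{1/r}}\big|\widehat u(\zeta)\widehat\varphi(\xi-\xi_j)\big|\leq C_\epsilon e^{\epsilon\lambda_j}\sup_{\eta\in\R^m}e^{\epsilon|\eta|^{1/s}}|\widehat\varphi(\eta)|.
\]
The last supremum is finite for all small $\epsilon$, by (F1). So the weights $b_j=(1+M_j)^{-1}$ satisfy $\log b_j=o(\lambda_j)$. Let $k_1=k_a$ be the kernel that Step 2 gives for them. Then
\[
\big|\widehat{u*k_1}(\zeta)\big|\leq\sum_{l\geq1}|a_l|\,b_l\big|\widehat u(\zeta)\widehat\varphi(\xi-\xi_l)\big|\leq\|a\|_{\ell^1}\,e^{-|\zeta|^{1/r}},
\]
and so $u*k_1\in G^r(\R^N)$. On the other hand, the right-hand side of \eqref{lower} is $e^{-o(\lambda_j)}$, because $\lambda_j\geq j$. By (F1), $\psi\,(u*k_1)\notin G^s$, which proves (a).

\smallskip
\emph{Step 4: large weights.} Let $k_2$ be the kernel that Step 2 gives for
\[
b_j=j\exp\big(\lambda_j/j+\sqrt{\lambda_j}\big).
\]
Now \eqref{lower} reads $|\Lambda_j(k_2)|\geq\exp(|\zeta_j|^{1/(2s)})$ for infinitely many $j$. The Fourier transform of $\psi\,(u*k_2)$ is therefore not of polynomial growth, which proves (b).
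\end{proof}

\subsection{The equivalences}

\begin{proof}[Proof of Theorem~\ref{main}]
The inclusions between the sheaves give $(1)\Rightarrow(2)\Rightarrow(3)\Rightarrow(4)$ and $(1)\Rightarrow(5)$. We assume that (1) fails and show that (4) and (5) both fail.

There exist an open set $W\subset V\times U$, a point $z_0\in W$ and $w\in\D'_s(W)$ such that $Pw\in G^s(W)$, while $w$ is not $G^s$ on any neighborhood of $z_0$. Choose $R>0$ with $B_{4R}\subset\subset W$ and $\theta\in G^s_c(W)$ with $\theta=1$ on $B_{4R}$, and set $u=\theta w$. By \eqref{nonchar}, $\Char P$ has no point with $\xi=0$. Hence $u$ is regular in $t$, by \eqref{elliptic} and (F3).

Let $k_1,k_2$ be given by Proposition~\ref{key}. The coefficients of $P$ depend only on $t$, and $Pu$ is $G^s$ on $B_{4R}$. It follows from (F2) that
\[
P(u*k_i)=(Pu)*k_i\quad\text{is of class $G^s$ on }B_{3R},\qquad i=1,2.
\]
On $B_{3R}$, then, $u*k_1$ is a counterexample to (4) and $u*k_2$ is a counterexample to (5).
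\end{proof}

\begin{Obs}
The last step in the proof of \cite[Theorem 5.1]{vr} uses that the solutions of $Q(\partial_x)h=0$ are real-analytic in $(t,x)$. When $n>0$ this step needs a further argument, since $h=g(t)e^{x\cdot\eta}$ is a solution for every $g$ as soon as $Q(\eta)=0$. No such step occurs above.
\end{Obs}

\begin{Exe}[Oleinik's operators]
For integers $p\geq q\geq1$, the operator
\[
L=\partial_t^2+t^{2(p-1)}\partial_{x_1}^2+t^{2(q-1)}\partial_{x_2}^2
\]
on $\R^3$ is of tube type, and it is $\hypo(\D',G^s)$ exactly when $s\geq p/q$ \cite{bt,c}. For $1<s<p/q$, Theorem~\ref{main} provides local solutions of $Lv\in G^s$ of two kinds:
\begin{itemize}
\item for each $r>s$, one with $v\in G^r\setminus G^s$, as observed in \cite{vr};
\item one with $v\in\D'_s\setminus\D'$, so that $L$ is neither $\hypo(\D'_s,\D')$ nor $\hypo(\D'_s,\Cinf)$.
\end{itemize}
For the Baouendi--Goulaouic operator ($p=2$, $q=1$), the second conclusion is due to Cordaro and Hanges \cite{ch2}, who even obtain $Lv=0$.
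\end{Exe}

\section{Hypoellipticity for operators with constant coefficients}\label{constant}

We finish by deducing \cite[Theorem 3.3]{vr} from the case $n=0$ of Theorem~\ref{main}, in which wave-front sets play no role.

\begin{Teo}
Let $P$ be a differential operator with constant coefficients on $\R^N$ and let $1<s<r$. The following are equivalent:
\begin{enumerate}
\item $P$ is $\hypo(\D'_s,G^s)$;
\item $P$ is $\hypo(\D',G^s)$;
\item $P$ is $\hypo(\Cinf,G^s)$;
\item $P$ is $\hypo(G^r,G^s)$;
\item $P$ is $\hypo(\D'_s,\D')$;
\item $P$ is $\hypo(\D'_s,\Cinf)$.
\end{enumerate}
In particular, if \textup{(4)} holds for one $r>s$, it holds for all of them.
\end{Teo}

\begin{proof}
By Theorem~\ref{main}, each of (1)--(4) is equivalent to $\hypo(\D'_s,\D',G^s)$. The latter property follows at once from (5), and also from (6).

It remains to derive (5) and (6) from (1), and here we follow \cite{vr}. If (1) holds, then $P\neq0$. By the Malgrange--Ehrenpreis theorem \cite[Theorem 7.3.10]{hor}, there is $E\in\D'(\R^N)$ with $PE=\delta$. Let $\mathcal G$ be either $\D'$ or $\Cinf$, and let $u\in\D'_s(W)$ satisfy $Pu\in\mathcal G(W)$. Given a ball $B\subset\subset W$, take $\theta\in G^s_c(W)$ equal to $1$ on $B$ and set $v=E*(\theta Pu)\in\mathcal G(\R^N)$. Then $P(u-v)=0$ on $B$, so $u-v\in G^s(B)$ by (1). Thus $u\in\mathcal G(B)$ for every such ball, that is, $u\in\mathcal G(W)$.
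\end{proof}

\end{document}
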